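\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\amin}{\alpha_{\min}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hdim}{Hdim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
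\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Poincar\'e series and local uniformization\\ by Anosov homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns compact quotients of domains in complex flag varieties by Anosov groups, and the question of whether every small deformation of such a manifold comes from a deformation of the group. Dumas and Sanders \cite{DS21} proved that it does when the limit set is small in the sense of Hausdorff measure. We give a second criterion, the convergence of a Poincar\'e series, which reaches the groups of low rank where their hypothesis can never hold. We then determine exactly for which flag varieties and ideals their local uniformization theorem for surface groups is true.

The model is the theorem of Bers \cite{Ber60}, which identifies conjugacy classes of quasi-Fuchsian homomorphisms $\pi_1S\to\PSL(2,\C)$ with the Teichm\"uller space of the quotient $S\sqcup\overline S$. In higher dimension one starts with a flag variety $\F$ of dimension $N$, its group $G=\Aut_0(\F)$, a torsion-free hyperbolic group $\Gamma$, and a $P_A$-Anosov homomorphism $\rho:\Gamma\to G$. A balanced ideal $I$ in the Weyl group determines a union of Schubert varieties $\Phi\subset\F$, whose complex codimension we call $c$, and a limit set $\Lambda$ made of translates of $\Phi$. The quotient $\W=\W^I_\rho$ of $\Omega=\F\setminus\Lambda$ is a compact complex manifold \cite{GW12,KLP18}. We always assume $\Omega\neq\emptyset$. As $\rho$ varies these manifolds form the \emph{Anosov family}, with Kodaira--Spencer map
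\[
\KS_\rho:Z^1(\Gamma,\g_\rho)\to H^1(\W,\Theta).
\]

Call $(\rho,I)$ \emph{infinitesimally uniformizing} if $\KS_\rho$ is surjective, its kernel is $B^1(\Gamma,\g_\rho)$, and $H^0(\W,\Theta)=H^0(\Gamma,\g_\rho)$. Call it \emph{$k$-small} if $\HH_{2N-k}(\Lambda)=0$, where $\HH$ is Hausdorff measure. The main theorem of \cite{DS21} states that $4$-small pairs are infinitesimally uniformizing. If $c\leq2$ then no pair is $4$-small, and for this reason the surface group theorem \cite[Theorem 1.3]{DS21} omits the types $A_1$, $A_2$, $A_3$ and $B_2$. In particular it says nothing about Hitchin homomorphisms in $\PSL(3,\R)$, $\PSp(4,\R)$ or $\PSL(4,\R)$.

Our first result needs no assumption on Hausdorff measure for surjectivity, and only $2$-smallness for the kernel. Let $a$ be the Cartan projection, $\kappa$ the anticanonical weight of $\F$, and $\amin$ the minimum of the simple roots defining $P_A$. Write $x_+=\max(x,0)$.

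\begin{thm}\label{thm:series}
Suppose that for every $w\in I$,
\begin{equation}\label{eq:series}
\sum_{\gamma\in\Gamma}\exp\bigl(-\langle w\kappa,a(\rho(\gamma))\rangle-(c-2)_+\,\amin(a(\rho(\gamma)))\bigr)<\infty .
\end{equation}
\begin{enumerate}
\item The map $\KS_\rho$ is surjective, and $H^0(\W,\Theta)=H^0(\Gamma,\g_\rho)$.
\item If $(\rho,I)$ is $2$-small, then it is infinitesimally uniformizing.
\item If $c\leq2$, then $H^k(\W,\Theta)$ is a quotient of $H^k(\Gamma,\g_\rho)$ for every $k$.
\end{enumerate}
\end{thm}

Say that $(\F,I)$ is \emph{lifted from} $\F'$ if there is a $G$-equivariant projection $\pi:\F\to\F'$, possibly the identity, with $\Phi=\pi^{-1}(\pi(\Phi))$. A pair lifted from $\PP^3$ with $G$ simple has $G=\PSL(4,\C)$ or $\PSp(4,\C)$, and $\pi(\Phi)$ is a line. These turn out to be the only exceptional pairs. For a simple root $\alpha$, let $h_\alpha(\rho)$ be the critical exponent of $\sum_\gamma e^{-s\alpha(a(\rho(\gamma)))}$.

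\begin{thm}\label{thm:roots}
Let $G$ be simple of rank at least two, and suppose $(\F,I)$ is not lifted from $\PP^3$. If $\rho$ is Borel Anosov and $h_\alpha(\rho)<2$ for all simple roots $\alpha$, then $(\rho,I)$ is infinitesimally uniformizing. This is false if $h_\alpha(\rho)=2$ is allowed.
\end{thm}

For surface groups we obtain a classification. A homomorphism is \emph{$G$-quasi-Fuchsian} if it is conjugate to a quasi-Fuchsian one composed with the principal embedding $\PSL(2,\C)\to G$, and \emph{$G$-Hitchin} if it is conjugate into a Hitchin component of the split real form. It is \emph{very good} if it is irreducible, has trivial centralizer, and is a smooth point of $\Hom(\Gamma,G)$.

\begin{thm}\label{thm:surface}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two, let $G$ be simple of rank at least two, and let $I$ be any balanced ideal for $\F$.
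\begin{enumerate}
\item Suppose $(\F,I)$ is not lifted from $\PP^3$. There is a $G$-invariant open set $\U$ of very good Anosov homomorphisms, containing all $G$-quasi-Fuchsian and all $G$-Hitchin homomorphisms, such that the Anosov family is universal at every point of $\U/G$. On each $1$-connected open subset of $\U/G$, the classifying map is a homeomorphism onto an open subset of the Teichm\"uller space $\mathcal T(\W)$.
\item Suppose $\F=\PP^3$. Let $\V$ be the set of $\PSL(4,\R)$-Hitchin homomorphisms with
\begin{equation}\label{eq:P3}
\sum_{\gamma\in\Gamma}e^{-4a_2(\rho(\gamma))}<\infty ,
\end{equation}
where $e^{a_2}$ is the second singular value. The conclusion of \textup{(i)} holds for a set $\U$ containing $\V$ and all $G$-quasi-Fuchsian homomorphisms. The set $\V$ contains the $\PSp(4,\R)$-Hitchin homomorphisms, and its boundary in the space of Hitchin homomorphisms is nonempty. At every boundary point $\KS_\rho$ is not surjective and the Kuranishi space of $\W$ is reducible.
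\item Suppose $(\F,I)$ is lifted from $\PP^3$ and $\F\neq\PP^3$. For every $G$-quasi-Fuchsian $\rho$, the manifold $\W$ has a deformation over a disk whose Kodaira--Spencer class is not in the image of $\KS_\rho$.
\end{enumerate}
\end{thm}

Bers' theorem covers type $A_1$. So for every simple $G$, \emph{the Anosov family is universal at all $G$-quasi-Fuchsian and $G$-Hitchin points if and only if $(\F,I)$ is not lifted from $\PP^3$}.

\subsection{Extensions and complements}

The cases $c\geq3$ of Theorems \ref{thm:roots} and \ref{thm:surface}(i) follow from \cite{DS21} and known estimates of critical exponents. This includes Hitchin homomorphisms of types $F_4$, $E_6$, $E_7$ and $E_8$, as anticipated there. The new content of these two theorems is the case $c=2$, both positive and negative. Theorem \ref{thm:series} also has consequences for larger $c$; see Corollaries \ref{cor:sp} and \ref{cor:lattice}.

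The series \eqref{eq:series} can diverge for a $4$-small pair, because $w\kappa$ need not be positive on the Weyl chamber. The two criteria are therefore used together. We do not describe the cokernel of $\KS_\rho$ at every Anosov homomorphism to which neither applies.

The proof of Theorem \ref{thm:series} follows the method of Ahlfors and Bers for Kleinian groups \cite{Ahl64,Ber67}: extend a Beltrami differential by zero over the limit set and solve the $\dbar$-equation. In higher dimension an invariant Beltrami form is usually unbounded. We control it using the fact, familiar from Gromov's work on entropy \cite{Gro03}, that the volume of the graph of a holomorphic map is cohomological. The counterexample in Theorem \ref{thm:surface}(ii) adapts Patterson's construction of conformal measures \cite{Pat76}. For related work on complex Schottky groups see \cite{Lar98,MO19}. Vanishing theorems for conformally flat Kleinian manifolds under bounds on the critical exponent were proved by Nayatani \cite{Nay97}.

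\subsection{Outline}

Sections \ref{sec:prelim} and \ref{sec:family} state the known results that we use. Section \ref{sec:ks} proves Theorem \ref{thm:series}. Sections \ref{sec:two} and \ref{sec:teich} deduce the positive parts of the other two theorems, and Section \ref{sec:fail} constructs the counterexamples. Section \ref{sec:lattice} treats lattices in $\SO_0(n,1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flag varieties and the Cartan projection}

Write $\F=G/P$, where $P$ and the symmetric parabolic subgroup $P_A$ contain a Borel subgroup $B$. Let $B^-$ be the opposite Borel subgroup, $W$ the Weyl group and $w_0$ its longest element. We have $H^0(\F,\Theta)=\g$ and $H^j(\F,\Theta)=0$ for $j>0$ \cite{Bot57}. The vector field of $Z\in\g$ is written $Z^\sharp$.

The weight $\kappa$ is the sum of the roots in the nilradical of $\mathfrak p$. The irreducible module $V_\kappa$ gives an embedding $\F\subset\PP(V_\kappa)$ whose tautological bundle is equivariantly isomorphic to the canonical bundle $\K$ of $\F$.

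All metrics are invariant under a fixed maximal compact subgroup $K$, and the metric on $\F$ is K\"ahler. Each $g\in G$ is $k\exp(a(g))k'$ with $k,k'\in K$ and $a(g)$ dominant. Let $\theta$ be the set of simple roots outside the Levi factor of $P_A$, so that $\amin=\min_{\alpha\in\theta}\alpha$. When $\amin(a(g))>0$, the flag $U(g)=kP_A$ is well defined.

\subsection{Anosov homomorphisms and domains of discontinuity}

A homomorphism $\rho$ is \emph{$P_A$-Anosov} if $\amin(a(\rho(\gamma)))\geq C^{-1}|\gamma|-C$ for some $C>0$. It then has a limit map $\xi_\rho:\partial\Gamma\to G/P_A$, with image $\Xi$. We use two standard facts \cite{KLP14,BPS19}.
\begin{itemize}
\item[(A1)] The constant $C$ can be chosen locally uniformly in $\rho$. If $\rho_j\to\rho$ and $\gamma_j\to t\in\partial\Gamma$, then $U(\rho_j(\gamma_j))\to\xi_\rho(t)$.
\item[(A2)] If $P_A=B$, then $a(\rho(\gamma\gamma'))-a(\rho(\gamma))-a(\rho(\gamma'))$ is bounded, locally uniformly in $\rho$, over all pairs with $|\gamma\gamma'|=|\gamma|+|\gamma'|$.
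\end{itemize}
The second is \cite[Lemmas 2.5 and A.7]{BPS19}, applied in the fundamental representations.

\begin{lem}\label{lem:open}
For any linear form $\phi$, convergence of $\sum_\gamma e^{-\phi(a(\rho(\gamma)))}$ is an open and conjugation-invariant condition on Borel Anosov homomorphisms.
\end{lem}

\begin{proof}
Conjugation changes $a(\rho(\gamma))$ by a bounded amount. Let $A_n$ be the sum of the terms with $|\gamma|=n$. By (A2), $A_{n+m}\leq CA_nA_m$ with $C$ locally uniform. The series therefore converges if and only if $CA_n<1$ for some $n\geq1$, and this condition is open.
\end{proof}

A \emph{balanced ideal} is a subset $I\subset W$ that is downward closed for the Bruhat order, is invariant under the Weyl groups of $P_A$ on the left and of $P$ on the right, and satisfies $W=I\sqcup w_0I$. Its thickening is $\Phi=\bigcup_{w\in I}BwP/P$. The limit set $\Lambda$ is the union of the translates $g\Phi$ with $gP_A\in\Xi$. Since $I$ is balanced, $c$ is the least length of an element of $W\setminus I$, and
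\begin{equation}\label{eq:cells}
\F\setminus w_0\Phi=\bigcup_{w\in I}B^-wP/P .
\end{equation}

\subsection{Hausdorff dimension of limit sets}

We have
\begin{equation}\label{eq:hdim}
\hdim\Lambda\leq 2(N-c)+\hdim\Xi,\qquad \hdim\Xi\leq\max_{\alpha\in\theta}h_\alpha(\rho).
\end{equation}
The first inequality is \cite[Theorem 4.7]{DS20}. The second is \cite[Proposition 4.1]{PSW21}, applied in an irreducible representation whose highest weight has support $\theta$.

For a $G$-quasi-Fuchsian homomorphism every $h_\alpha$ is the critical exponent of the underlying Kleinian group, which is less than $2$ \cite{Sul84}. For a $G$-Hitchin homomorphism every $h_\alpha$ equals $1$. This is \cite[Theorem B]{PS17} for $\PSL(n,\R)$; see \cite{PSW23,Yao25} for the general case. Both kinds of homomorphism are Borel Anosov and very good \cite[Sections 2.3 and 5]{DS21}.

If $(\rho,I)$ is $2$-small and $E$ is a holomorphic vector bundle on $\F$, then Shiffman's extension theorem \cite[Lemma 3]{Shi68} gives
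\begin{equation}\label{eq:hartogs}
H^0(\Omega,E)=H^0(\F,E).
\end{equation}

\section{The Anosov family}\label{sec:family}

Let $E$ be a $G$-homogeneous bundle with $H^j(\F,E)=0$ for $j>0$. We use the same letter for its descent to $\W$. For a $\Gamma$-invariant open set $O\subset\F$, let $\mathcal D^q(O,E)$ be the space of $E$-valued $(0,q)$-currents, and form the double complex of group cochains $C^p(\Gamma,\mathcal D^q(O,E))$. For $O=\F$ its total cohomology is $H^*(\Gamma,H^0(\F,E))$. For $O=\Omega$ it is $H^*(\W,E)$, and an invariant closed form represents its own Dolbeault class \cite[Appendix A]{DS21}. Restriction therefore defines maps
\[
r_k:H^k(\Gamma,H^0(\F,E))\to H^k(\W,E).
\]
For $E=\Theta$, the sequence of low-degree terms is
\begin{equation}\label{eq:five}
0\to H^1(\Gamma,H^0(\Omega,\Theta))\to H^1(\W,\Theta)\to H^1(\Omega,\Theta)^\Gamma\to H^2(\Gamma,H^0(\Omega,\Theta)).
\end{equation}

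\begin{prop}[{\cite[Theorems 4.1 and 5.2]{DS21}}]\label{prop:ds}
Up to sign, $\KS_\rho$ is the projection $Z^1(\Gamma,\g_\rho)\to H^1(\Gamma,\g_\rho)$ followed by $r_1$. Classes in its image pull back to zero in $H^1(\Omega,\Theta)$. If $(\rho,I)$ is $2$-small, then $r_0$ is bijective and $r_1$ is injective.
\end{prop}

Thus a $2$-small pair is infinitesimally uniformizing as soon as $\KS_\rho$ is surjective.

The conjugacy classes of very good homomorphisms form a complex manifold with tangent spaces $H^1(\Gamma,\g_\rho)$, and the Anosov family descends to its Anosov locus. It is universal at $[\rho]$ if $(\rho,I)$ is infinitesimally uniformizing \cite[Proposition 3.5 and Section 3.4]{DS21}.

We also recall that the Kuranishi space of a compact complex manifold $X$ is the zero fiber of a holomorphic germ $H^1(X,\Theta)\to H^2(X,\Theta)$ with vanishing differential. If $H^0(X,\Theta)=0$, the Kuranishi family is universal at every point near the origin \cite{Wav69,Pal76}.

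\section{The Kodaira--Spencer map and Poincar\'e series}\label{sec:ks}

For $g\in G$ and $x\in\F$, let $s_1\geq\dots\geq s_N$ be the singular values of the complex linear map $d_xg$. Put $J=s_1\cdots s_N$, so that the real Jacobian of $g$ is $J^2$.

\begin{lem}\label{lem:graph}
For $0\leq m\leq N$ and all $g\in G$, we have $\int_\F(s_1\cdots s_m)^2\leq\binom Nm\mathrm{vol}(\F)$.
\end{lem}

\begin{proof}
Let $\omega$ be the K\"ahler form. The ratio of $\binom Nm g^*\omega^m\wedge\omega^{N-m}$ to $\omega^N$ is the $m$th elementary symmetric function of the $s_i^2$, which is at least $(s_1\cdots s_m)^2$. Since $G$ is connected, $g^*\omega$ is cohomologous to $\omega$. Now integrate.
\end{proof}

\begin{lem}\label{lem:pointwise}
Let $D\subset\Omega$ be compact. There is a constant $C$ such that for $g\in\rho(\Gamma)$ and $x\in D$,
\[
J\leq C\max_{w\in I}e^{-\langle w\kappa,a(g)\rangle},\qquad s_{N-c+1}\leq Ce^{-\amin(a(g))}.
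\]
\end{lem}

\begin{proof}
Write $g=k\exp(X)k'$ with $X=a(g)$. By (A1), the flags $U(g^{-1})=k'^{-1}w_0P_A$ accumulate only on $\Xi$. So for all but finitely many $g$, the set $k'^{-1}w_0\Phi$ stays a definite distance from $D$. Hence $k'D$ lies in a fixed compact set $D'\subset\F\setminus w_0\Phi$. As $k$ and $k'$ are isometries, it suffices to prove both estimates for $\exp(X)$ at points $x\in D'$. By \eqref{eq:cells}, each such $x$ lies in $B^-wP/P$ for some $w\in I$.

Let $v\in V_\kappa$ be a unit vector over $x$, and let $v_w$ be its component of weight $w\kappa$. Then $v_w\neq0$ when $x\in B^-wP/P$. By compactness, $\max_{w\in I}|v_w|$ has a positive lower bound on $D'$. The identification of $\K$ with the tautological bundle gives
\[
J^{-1}=|\exp(X)v|\geq\max_{w\in I}e^{\langle w\kappa,X\rangle}|v_w|,
\]
which proves the first estimate.

Write $\g=\mathfrak n^-\oplus\mathfrak p_A$, where $\mathfrak n^-$ is the nilradical of the opposite parabolic. We claim that the map $\mathfrak n^-\to T_x\F$, $Z\mapsto Z^\sharp(x)$, has rank at least $c$. Since $B^-$ normalizes $\mathfrak n^-$, we may take $x=wP$ with $w\in I$. The $P_A$-orbit of this point lies in $\Phi$. So the image of $\mathfrak p_A$ in $T_x\F$ has codimension at least $c$, and the claim follows.

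By compactness, each $T_x\F$ with $x\in D'$ has a $c$-dimensional subspace whose unit vectors are of the form $Z^\sharp(x)$, with $Z\in\mathfrak n^-$ uniformly bounded. The differential of $\exp(X)$ sends such a vector to a value of $(\mathrm{Ad}(\exp X)Z)^\sharp$, and $|\mathrm{Ad}(\exp X)Z|\leq e^{-\amin(X)}|Z|$. The min-max principle gives the second estimate.
\end{proof}

We need the next result for $E=\Theta$ and $t=0$, and for one other bundle on the quadric threefold.

\begin{thm}\label{thm:surj}
Let $E$ be a homogeneous bundle with $H^j(\F,E)=0$ for $j>0$. Suppose that, for some $0\leq t<1$, every map $g:E_x\to E_{gx}$ has norm at most $s_1J^{-t}$. Let $k\geq0$, and suppose that for all $w\in I$,
\[
\sum_{g\in\rho(\Gamma)}\exp\bigl(-(1-t)\langle w\kappa,a(g)\rangle-(c-k-1)_+\amin(a(g))\bigr)<\infty .
\]
Then $r_j$ is surjective for all $j\leq k$.
\end{thm}

\begin{proof}
Let $\eta$ be a smooth $E$-valued $(0,q)$-form with compact support $D\subset\Omega$. Pushing forward by $g$ multiplies the norm of a scalar $(0,q)$-form by at most $(s_{N-q+1}\cdots s_N)^{-1}=s_1\cdots s_{N-q}/J$. Changing variables gives
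\[
\|g_*\eta\|_{L^1(\F)}\leq\|\eta\|_\infty\int_DJ^{1-t}\,s_1\cdot(s_1\cdots s_{N-q}).
\]
Let $g\in\rho(\Gamma)$ and $m=N-\max(c,q)$. Lemma \ref{lem:pointwise} bounds $J^{1-t}$ and each of the $(c-q)_+$ factors $s_{m+1},\dots,s_{N-q}$. The remaining integral $\int s_1\cdot(s_1\cdots s_m)$ is bounded independently of $g$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:graph}. Therefore
\[
\|g_*\eta\|_{L^1(\F)}\leq C_\eta\max_{w\in I}\exp\bigl(-(1-t)\langle w\kappa,a(g)\rangle-(c-q)_+\amin(a(g))\bigr).
\]
In particular $\sum_{g\in\rho(\Gamma)}g_*\eta$ converges absolutely in $L^1(\F)$ whenever $q\leq k+1$.

Represent a class in $H^j(\W,E)$, $j\leq k$, by a smooth invariant closed form $\mu$ on $\Omega$. As $\W$ is compact, there is $\psi\in C_c^\infty(\Omega)$ whose $\Gamma$-translates sum to $1$. The two series
\[
\widetilde\mu=\sum_g g_*(\psi\mu),\qquad\sum_g g_*\dbar(\psi\mu)
\]
converge in $L^1(\F)$. The first is the extension of $\mu$ by zero. The second is $\dbar\widetilde\mu$ in the sense of currents. Its terms vanish on $\Lambda$, and on $\Omega$ it is a locally finite sum equal to $\dbar\mu=0$.

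Thus $\widetilde\mu$ is an invariant closed current on all of $\F$. It is a cocycle in the total complex of $C^*(\Gamma,\mathcal D^*(\F,E))$, and $r_j$ sends its class to the class of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Apply Theorem \ref{thm:surj} with $E=\Theta$, $t=0$ and $k=1$. The map $r_0$ is injective because $\Omega$ is open and nonempty, so Proposition \ref{prop:ds} gives (i) and (ii). If $c\leq2$, the hypothesis of Theorem \ref{thm:surj} is the same for all $k\geq1$, which gives (iii).
\end{proof}

\begin{cor}\label{cor:sp}
Let $\F=\PP^{2n-1}$ with $n\geq2$, and let $\Phi=\PP^{n-1}$. Suppose $\rho$ is Anosov for the middle root $\alpha_n$ and takes values in $\PSp(2n,\C)$. If $h_{\alpha_n}(\rho)<2n-2$, then \eqref{eq:series} holds and $(\rho,I)$ is infinitesimally uniformizing.
\end{cor}

\begin{proof}
Here $c=n$, and the forms $w\kappa$ are $2na_1,\dots,2na_n$. On the symplectic group $2a_n=\alpha_n$, so each term of \eqref{eq:series} is at most $e^{-(2n-2)\alpha_n(a(\rho(\gamma)))}$. The pair is $2$-small by \eqref{eq:hdim}.
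\end{proof}

For comparison, \eqref{eq:hdim} yields $4$-smallness only when $h_{\alpha_n}(\rho)<2n-4$.

\section{Thickenings of codimension two}\label{sec:two}

Let $Q^3\subset\PP^4$ be the smooth quadric.

\begin{lem}\label{lem:list}
Let $G$ be simple of rank at least two. Then $c\geq2$. If $c=2$, then either $\F$ is the complete flag variety of $\C^3$, or $(\F,I)$ is lifted from $Q^3$ or from $\PP^3$ and $\Phi$ is the preimage of a line.
\end{lem}

\begin{proof}
Outside types $A_2$, $A_3$ and $B_2$ we have $c\geq3$, by \cite[Theorem 4.1]{DS20}. In general an element $u\leq w_0u$ lies in $I$, since one of $u$ and $w_0u$ does.

In rank two let $s,s'$ be the simple reflections. In type $A_2$ we get $I=\{1,s,s'\}$, which forces $P=B$. In type $B_2$ we get $I=\{1,s,s',ss'\}$ or $\{1,s,s',s's\}$. Each is right invariant under one simple reflection, and they describe the lines in $Q^3$ and $\PP^3$.

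In type $A_3$, use one-line notation for permutations. The elements $2314$, $1423$ and $2143$ satisfy $u\leq w_0u$, and every element of length at most one lies below one of them. The other elements of length two are $3124$ and $1342$. The elements above $3124$ are the twelve with $w(1)\geq3$. So if $3124\notin I$, then $I=\{w:w(1)\leq2\}$, which describes a line in $\PP^3$. The case $1342\notin I$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
By \eqref{eq:hdim}, $\hdim\Lambda<2N-2c+2$. If $c\geq3$, the pair is $4$-small and \cite[Theorem 1.1]{DS21} applies. If $c=2$, the pair is $2$-small and we need only show that $\KS_\rho$ is surjective. Lemma \ref{lem:list} leaves three cases.

\emph{Flags in $\C^3$.} Here $\kappa=2\alpha_1+2\alpha_2$, and the other two forms $w\kappa$ are $2\alpha_1$ and $2\alpha_2$. Theorem \ref{thm:series} applies.

\emph{The quadric $Q^3$.} Let $\varepsilon_1\geq\varepsilon_2$ be the positive weights of $\C^5$, so that $\varepsilon_2$ is the short simple root. The forms $w\kappa$ are $3\varepsilon_1$ and $3\varepsilon_2$. Again Theorem \ref{thm:series} applies.

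\emph{The complete flag variety over $Q^3$.} Now $\pi:\W\to\W'$ is a $\PP^1$-bundle over the quotient $\W'$ of the previous case. The fiber over an isotropic line $x$ is the conic in $\PP(x^\perp/x)$, whose vector fields form $\mathfrak{so}(x^\perp/x)\simeq x^\perp/x$. So the vertical tangent bundle $\Theta_\pi$ has no higher direct images, and
\[
\pi_*\Theta_\pi=E:=x^\perp/x=\Theta_{Q^3}\otimes\OO(-1).
\]
On $Q^3$ the bundles $x=\OO(-1)$ and $x^\perp=\ker(\OO^5\to\OO(1))$ have no cohomology. Hence $H^*(Q^3,E)=0$.

Since $\K=\OO(-3)$ on $Q^3$, an element of $G$ acts on $E$ with norm $s_1J^{-1/3}$. For $t=1/3$ the forms $(1-t)w\kappa$ are $2\varepsilon_1$ and $2\varepsilon_2$, whose series converge. Theorem \ref{thm:surj} gives $H^*(\W,\Theta_\pi)=H^*(\W',E)=0$. Therefore $d\pi$ induces an isomorphism $H^1(\W,\Theta)\to H^1(\W',\Theta)$. It respects Kodaira--Spencer classes because $\pi$ extends to a map of Anosov families. Surjectivity now follows from the previous case.

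The last sentence of the theorem is proved in Example \ref{ex:barbot}.
\end{proof}

\section{Teichm\"uller space}\label{sec:teich}

The space $\mathcal T(\W)$ consists of the complex structures on the oriented manifold $\W$, modulo diffeomorphisms isotopic to the identity. A family over a $1$-connected manifold has a classifying map to $\mathcal T(\W)$. This map is continuous, and it is open if the family is universal at every point \cite[Proposition 6.2]{DS21}.

\begin{proof}[Proof of Theorem \ref{thm:surface}\textup{(i)} and of the positive part of \textup{(ii)}]
Let $\U$ be the set of very good Borel Anosov homomorphisms with all $h_\alpha<2$. If $\F=\PP^3$, require also \eqref{eq:P3}, which in that case is equivalent to \eqref{eq:series}. By Lemma \ref{lem:open}, $\U$ is open and $G$-invariant.

The stated homomorphisms lie in $\U$, by the facts recalled in Section \ref{sec:prelim}. For $\PP^3$ we use in addition that the principal $\PSL(2,\C)$ is symplectic. Corollary \ref{cor:sp} then gives \eqref{eq:P3} for $G$-quasi-Fuchsian and for $\PSp(4,\R)$-Hitchin homomorphisms. By Theorems \ref{thm:series} and \ref{thm:roots}, each point of $\U$ is infinitesimally uniformizing. So the family is universal, and its classifying maps are open.

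It remains to show that they are injective. For $c\geq3$ this is \cite[Theorem 7.1]{DS21}. For $c=2$ we follow the same argument. Suppose $[\rho_0]$ and $[\rho_1]$ have the same image, and join them by a path in the given subset of $\U/G$. Lift it to a path $\rho_s$ in $\U$. A trivialization of the family along this path lifts to equivariant diffeomorphisms $\Omega_{\rho_0}\to\Omega_{\rho_s}$. By assumption, the last of these is equivariantly isotopic to a biholomorphism $h:\Omega_{\rho_0}\to\Omega_{\rho_1}$. As a map to $\F$, $h$ is then homotopic to the inclusion.

By \cite[Proposition 7.2]{DS21}, a local biholomorphism into $\F$ defined off a closed $\HH_{2N-2}$-null set extends to an automorphism of $\F$. The extension of $h$ conjugates $\rho_0$ to $\rho_1$, and we must check that it lies in $G$. Among the varieties of Lemma \ref{lem:list} that occur here, only the flag variety of $\C^3$ has $\Aut(\F)\neq G$. Its other automorphisms exchange the homology classes of the fibers of its two projections to $\PP^2$. Since $\HH_4(\Lambda)=0$, some fiber lies in $\Omega_{\rho_0}$, and $h$ preserves the class of that fiber. Thus $h\in G$.
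\end{proof}

\section{Deformations outside the Anosov family}\label{sec:fail}

Throughout this section $\Gamma$ is a closed surface group.

\subsection{Invariant currents on the limit set}

Let $\F$ be $\PP^3$ or the flag variety of $\C^3$ in its Segre embedding. Then $\K^{-1}=\OO(m)$ with $m=4$ or $m=2$. Suppose given a continuous family $L_t$, $t\in\partial\Gamma$, of disjoint lines in $\Lambda$, a continuous family of nonzero sections $\sigma_t\in H^0(L_t,\K^{-1})$, and a probability measure $\nu$ on $\partial\Gamma$. For smooth $\K$-valued $(1,1)$-forms $\eta$, set
\[
u(\eta)=\int_{\partial\Gamma}\Bigl(\int_{L_t}\sigma_t\,\eta\Bigr)d\nu(t).
\]
Since $\Theta\simeq\bigwedge^2\Theta^*\otimes\K^{-1}$, this is a $\Theta$-valued $(0,2)$-current. It is supported on $\Lambda$, and it is $\dbar$-closed by Stokes' theorem on each line.

\begin{prop}\label{prop:current}
If $(\rho,I)$ is $2$-small and $u$ is $\Gamma$-invariant, then $u$ determines a nonzero class in $H^1(\Omega,\Theta)^\Gamma$.
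\end{prop}

\begin{proof}
Since $H^2(\F,\Theta)=H^1(\F,\Theta)=0$, we have $u=\dbar b$ with $b$ unique up to exact currents. The class of $b|_\Omega$ is therefore well defined and invariant. If $\eta$ is closed near $\Lambda$, then $\dbar\eta$ has compact support in $\Omega$. So if $b|_\Omega$ were exact, we would have $u(\eta)=\pm b(\dbar\eta)=0$. We construct such an $\eta$ with $u(\eta)\neq0$.

As $\HH_4(\Lambda)=0$, two generic linear forms $x_0,x_1$ have no common zero on $\Lambda$. The function $\tau=x_1/x_0$ then maps each $L_t$ isomorphically to $\PP^1$. Let $z(t,\tau)$ be the inverse, and put $h(t,\tau)=(\sigma_t/x_0^m)(z(t,\tau))$. For almost every $\tau_0\in\C$, the set $Z=\Lambda\cap\{\tau=\tau_0\}$ satisfies $\HH_2(Z)=0$, by Eilenberg's inequality. By Fubini's theorem we can choose such a $\tau_0$ with $h(t,\tau_0)\neq0$ for $\nu$-almost every $t$.

The set $Z$ is compact in the affine chart $x_0\neq0$, and its coordinate projections have zero area. By the Hartogs--Rosenthal and Stone--Weierstrass theorems, functions holomorphic near $Z$ are dense in $C(Z)$. The map $t\mapsto z(t,\tau_0)$ embeds $\partial\Gamma$ in $Z$. Approximating a continuous extension of $\overline{h(\cdot,\tau_0)}$, we find $f$ holomorphic near $Z$ with
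\[
\int f(z(t,\tau_0))\,h(t,\tau_0)\,d\nu(t)\neq0 .
\]
Let $\psi\geq0$ be a smooth function of integral one, supported close to $\tau_0$. The form $f\,\psi(\tau)\,x_0^{-m}\,i\,d\tau\wedge d\bar\tau$, extended by zero, is defined and closed on a neighborhood of $\Lambda$. Multiply it by a cutoff equal to $1$ near $\Lambda$ to obtain $\eta$. By continuity, $u(\eta)\neq0$ when the support of $\psi$ is small enough.
\end{proof}

\begin{example}\label{ex:barbot}
Let $\rho_0:\Gamma\to\SL(2,\R)$ be Fuchsian, and let $\rho=\rho_0\oplus1$ act on $\C^2\oplus\C e$. These homomorphisms were studied by Barbot \cite{Bar10}. Both simple roots take the value $\frac12d(o,\rho_0(\gamma)o)$ on $a(\rho(\gamma))$, so $\rho$ is Borel Anosov with $h_{\alpha_1}=h_{\alpha_2}=2$. The limit curve is smooth, so $(\rho,I)$ is $2$-small.

Identify $\partial\Gamma$ with $\R\PP^1$, and let $v_t$ be a real unit vector over $t$. Write flags as pairs $([v],[f])$ with $f(v)=0$. Let $L_t$ be the line on which $[v]=t$, and put $\sigma_t(zv_t,f)=z^2f(e)^2$. For $g\in\SL(2,\R)$ we have $g_*\sigma_t=|gv_t|^{-2}\sigma_{gt}$, and $|gv_t|^{-2}$ is the derivative of $g$ at $t$. So $u$ is invariant when $\nu$ is Lebesgue measure.

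The centralizer $\{\mathrm{diag}(\zeta,\zeta,\zeta^{-2})\}$ multiplies $u$ by $\zeta^{-6}$. It acts trivially on $H^2(\Gamma,\g_\rho)\simeq H^0(\Gamma,\g_\rho)^*$. By \eqref{eq:hartogs} and the equivariance of \eqref{eq:five}, the class of Proposition \ref{prop:current} maps to zero in $H^2(\Gamma,\g_\rho)$, and so it lifts to $H^1(\W,\Theta)$. Hence $\KS_\rho$ is not surjective. This completes the proof of Theorem \ref{thm:roots}.
\end{example}

\subsection{Hitchin homomorphisms acting on $\PP^3$}

\begin{proof}[Proof of the remainder of Theorem \ref{thm:surface}\textup{(ii)}]
Write $\xi^1\subset\xi^2\subset\xi^3$ for the limit flag of a Hitchin homomorphism. Every such homomorphism is $2$-small by \eqref{eq:hdim}, and has $H^0(\Gamma,\g_\rho)=H^2(\Gamma,\g_\rho)=0$.

\emph{Step 1: the boundary of $\V$ is nonempty.} The set $\V$ is open in the Hitchin locus and contains the Fuchsian homomorphisms. So it suffices to deform a Fuchsian $\rho$ to a point outside $\V$. Write $\Gamma$ as an HNN extension over a nonseparating simple curve $\gamma_0$, with stable letter $\gamma_1$. Let $X=\mathrm{diag}(3,-1,-1,-1)$ in an eigenbasis of $\rho(\gamma_0)$, ordered by decreasing modulus. Bending gives a path $\rho_s$ of Hitchin homomorphisms with $\rho_s(\gamma_1)=\rho(\gamma_1)e^{sX}$.

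The upper left entry of $\rho(\gamma_1)$ is nonzero, because $\gamma_1\gamma_0^+\neq\gamma_0^-$ and distinct limit flags are transverse. So the trace of $\rho_s(\gamma_1)$, and with it the spectral radius, is at least $C^{-1}e^{3s}$ in modulus for large $s$. On the other hand $\|\bigwedge^2\rho_s(\gamma_1)\|\leq Ce^{2s}$. The second eigenvalue therefore eventually has modulus less than one. The powers of $\gamma_1$ then make \eqref{eq:P3} diverge.

\emph{Step 2: a conformal measure.} Let $\rho\in\partial\V$, and take $\rho_j\in\V$ with $\rho_j\to\rho$. Let $Z_j$ be the sum \eqref{eq:P3} for $\rho_j$. Since $\rho\notin\V$, Fatou's lemma gives $Z_j\to\infty$. A subsequence of the probability measures
\[
\nu_j=Z_j^{-1}\sum_\gamma e^{-4a_2(\rho_j(\gamma))}\delta_\gamma
\]
on $\Gamma\cup\partial\Gamma$ thus converges to a probability measure $\nu$ on $\partial\Gamma$.

Fix $g\in\Gamma$, and let $\beta(g,t)$ be the norm of $\rho(g):\xi^2(t)/\xi^1(t)\to\xi^2(gt)/\xi^1(gt)$. Suppose $\gamma_j\to t$ and $k\in\{1,2\}$. By (A1), each limit of the normalized matrices $\bigwedge^k\rho_j(\gamma_j)$ has rank one and image $\bigwedge^k\xi^k(t)$. So $\|\bigwedge^k\rho_j(g\gamma_j)\|/\|\bigwedge^k\rho_j(\gamma_j)\|$ tends to the norm of $\rho(g)$ on that line. Dividing the case $k=2$ by the case $k=1$ gives
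\[
\exp\bigl(a_2(\rho_j(g\gamma_j))-a_2(\rho_j(\gamma_j))\bigr)\to\beta(g,t).
\]
The differences in the exponent are also uniformly bounded. Substituting $g\gamma$ for $\gamma$ in $\nu_j$ and passing to the limit, we obtain
\begin{equation}\label{eq:conformal}
\int F(gt)\,\beta(g,t)^{-4}\,d\nu(t)=\int F\,d\nu\qquad\text{for all }F\in C(\partial\Gamma).
\end{equation}

\emph{Step 3: $\KS_\rho$ is not surjective.} Let $L_t$ be the complex projective line of $\xi^2(t)$. Let $\pm f_t$ be the real unit linear forms on $\xi^2(t)$ that vanish on $\xi^1(t)$, and put $\sigma_t=f_t^4$. Then $\rho(g)_*\sigma_t=\beta(g,t)^{-4}\sigma_{gt}$, so $u$ is invariant by \eqref{eq:conformal}. Proposition \ref{prop:current} gives a nonzero class in $H^1(\Omega,\Theta)^\Gamma$. It lifts to $H^1(\W,\Theta)$ by \eqref{eq:five}, and no lift is in the image of $\KS_\rho$.

\emph{Step 4: the Kuranishi space $\B$ is reducible.} Put $d=\dim H^1(\Gamma,\g_\rho)$ and $h^k=\dim H^k(\W,\Theta)$. At points of $\V$, Theorem \ref{thm:series} gives $h^1=d$ and $h^0=h^2=h^3=0$. At $\rho$ we have $h^0=0$. We also have $h^3=0$ there, by Serre duality, \eqref{eq:hartogs} and $H^0(\PP^3,\Theta^*\otimes\K)=0$. The Euler characteristic is constant in families, so $h^1-h^2=d$ at $\rho$. By Step 3, $h^1>d$.

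Since $r_1$ is injective, the Anosov family embeds a neighborhood of $[\rho]$ as a smooth $d$-dimensional subspace $M\subset\B$. At points of $M$ coming from $\V$, universality shows that the Zariski tangent space of $\B$ has dimension $d$. Hence $\B=M$ near those points. They accumulate at the origin, so $M$ is an irreducible component of $\B$, along which $\B$ is generically reduced.

Suppose it were the only component. Then $\B$ would have dimension $h^1-h^2$ and be cut out by $h^2$ equations in $\C^{h^1}$. It would be a complete intersection, so it would have no embedded components and would be reduced. Then $\B=M$, contradicting $\dim T_0\B=h^1>d$.
\end{proof}

The locus where $h^1>d$ is analytic, by Grauert's semicontinuity theorem, and it misses $\V$. So for $\PP^3$, local uniformization fails on a nonempty proper real analytic subset of the Hitchin component and holds elsewhere on it.

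\subsection{Flag bundles over $\PP^3$}

\begin{proof}[Proof of Theorem \ref{thm:surface}\textup{(iii)}]
Write $\pi:\F\to\PP(V)$ with $V=\mathrm{Sym}^3\C^2$, and lift the quasi-Fuchsian group to $\SL(2,\C)$. Let $[\,,]$ be the determinant on $\C^2$. Give $V$ the symplectic form with $\langle l^3,m^3\rangle=[l,m]^3$. We have $\Omega=\pi^{-1}(\Omega')$, where $\Omega'$ is the complement of the set of points $[l^2m]$ with $[l]$ on the limit circle. The pair is $2$-small by \eqref{eq:hdim}.

Let $\Delta$ be the discriminant, an irreducible quartic. Its zero set $Y$ consists of the points $[l^2m]$, and it is singular along the curve of cubes. The set $Y\cap\Omega'$ is the disjoint union of two closed invariant hypersurfaces $Y^\pm$, according to which complementary disk $D^\pm$ of the limit circle contains $[l]$. We will reglue $\W$ along the preimage of $Y^+$.

\emph{Step 1: gluing maps.} Choose a nonzero holomorphic $1$-form $\varphi$ on $\Gamma\backslash D^+$ whose zeros have even order, for example the square of a section of an odd theta characteristic. View it as an invariant function $\varphi(l)$, homogeneous of degree $-2$.

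Let $e$ be a local section of $V\otimes\OO(2)$ on $\Omega'\setminus Y^-$, depending holomorphically on a small parameter $\epsilon$. Suppose $e=\vartheta\,l^3$ along $Y^+$ for a scalar $\vartheta$. Near a smooth point of $Y^+$, extend $l$ holomorphically off $Y^+$, and let $\lambda$ be the restriction of $\langle l^3,e\rangle/\Delta$ to $Y^+$. This does not depend on the extension, since two extensions satisfy $[l,l']^3=O(\Delta^3)$. Call $e$ \emph{adapted} if at all smooth points $l^2m$ of $Y^+$ in its domain,
\begin{equation}\label{eq:adapted}
\vartheta^2=\varphi(l)\,[l,m]^4\,(1+\epsilon\vartheta\lambda).
\end{equation}
This condition is invariant under $\Gamma$ and under rescaling $l$ and $m$. Put
\[
T_e=1+\epsilon\,\frac{e\,\langle e,\cdot\rangle}{\Delta},\qquad n(l)=l^3\langle l^3,\cdot\rangle .
\]
Then $T_e$ is a meromorphic function with values in $\mathrm{Sp}(V)$, and $n(l)\in\mathfrak{sp}(V)\subset\g$.

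For two adapted sections we have $\langle e,e'\rangle=(\vartheta\lambda'-\vartheta'\lambda)\Delta+O(\Delta^2)$. So at smooth points of $Y^+$, the function $T_e^{-1}T_{e'}$ has at most a simple pole, and the coefficient of $1/\Delta$ is
\[
\epsilon\bigl(\vartheta'^2(1+\epsilon\vartheta\lambda)-\vartheta^2(1+\epsilon\vartheta'\lambda')\bigr)\,n(l).
\]
This vanishes by \eqref{eq:adapted}. By Hartogs' theorem, $T_e^{-1}T_{e'}$ is holomorphic across the curve of cubes as well. The vector $T_e([v])^{-1}v$ is also holomorphic in $v$, because $\langle l^3,l^2m\rangle=0$.

\emph{Step 2: adapted sections exist locally.} Near a smooth point of $Y^+$, extend $l$ and $m$ holomorphically and take $e=\sqrt{\varphi(l)}\,[l,m]^2l^3$. This section has $\lambda=0$.

Near a cube, dehomogenize and use coordinates $(z,p,q)$ for the cubics $y^3-3py+2q$, where $y=x-z$. Normalize the discriminant so that $\Delta=q^2-p^3$. Then $Y$ is parametrized by $p=s^2$, $q=s^3$, with $l=y-s$ and $m=y+2s$. We have $\varphi(l)[l,m]^4=s^4b(z,s)^2$ with $b$ holomorphic. The polynomials
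\[
e_0=py^3-3qy^2+3p^2y-pq,\qquad e_1=qy^3-3p^2y^2+3pqy-p^3
\]
restrict on $Y$ to $s^2l^3$ and $s^3l^3$. Pairing with $l^3$ is evaluation at $y=s$, up to a fixed sign. For $p=s^2$ and arbitrary $q$,
\[
e_0(s)=-4s^2(q-s^3),\qquad e_1(s)=4s^3(q-s^3),\qquad\Delta=(q-s^3)(q+s^3).
\]
So if $e=h_0e_0+h_1e_1$ with $h_i=h_i(z,p,\epsilon)$, then $\vartheta=s^2(h_0+sh_1)$ and $\lambda=\mp2(h_0-sh_1)/s$. Equation \eqref{eq:adapted} holds provided
\[
h_0+sh_1=b(z,s)\bigl(1\mp2\epsilon s(h_0^2-ph_1^2)\bigr)^{1/2}.
\]
Split the right side into its even and odd parts in $s$, as $R_0+sR_1$. The $R_i$ are holomorphic in $(z,p,\epsilon,h_0,h_1)$, and at $\epsilon=0$ they do not depend on $h_0$ or $h_1$. The implicit function theorem solves the system $h_i=R_i$ for small $\epsilon$.

\emph{Step 3: the deformation.} The quotient $\W'=\Gamma\backslash\Omega'$ is compact. So we can choose an invariant cover $\{O_i\}$ of $\Omega'$ with finitely many orbits, and an equivariant system of functions $T_i$, as follows. If $O_i$ misses $Y^+$, then $T_i=1$. Otherwise $O_i$ misses $Y^-$, and $T_i=T_{e}$ for an adapted section $e$ defined near $\overline{O_i}$.

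The holomorphic cocycle $T_i^{-1}T_j$ defines a symplectic vector bundle on $\W'$. For small $\epsilon$, the vectors $T_i^{-1}v$ define a section of its projectivization. Let $\W_\epsilon$ be the preimage of this section in the associated $\F$-bundle. These manifolds form a complex analytic family with $\W_0=\W$.

Over $O_i$, the manifold $\W_\epsilon$ consists of the pairs $([v],y)\in O_i\times\F$ with $\pi(y)=[T_i^{-1}v]$. For small $\epsilon$ the coordinate $y$ is a chart, and the charts change by $T_i^{-1}T_j$. Up to sign, the Kodaira--Spencer class is therefore represented by the cocycle $X_j-X_i$, where $X_i$ is the meromorphic vector field
\[
X_i(y)=\bigl(\partial_\epsilon T_i(\pi(y))|_{\epsilon=0}\bigr)^\sharp(y).
\]

\emph{Step 4: this class is not in the image of $\KS_\rho$.} Otherwise it vanishes on $\Omega$, by Proposition \ref{prop:ds}. There is then a meromorphic vector field $X$ on $\Omega$ with each $X-X_i$ holomorphic. By \eqref{eq:hartogs}, $\Delta X$ extends to a holomorphic section of $\Theta\otimes\pi^*\OO(4)$ on $\F$. It vanishes on $\pi^{-1}(Y^-)$, which is a nonempty open subset of the irreducible variety $\pi^{-1}(Y)$. So it also vanishes on $\pi^{-1}(Y^+)$, where it equals $\varphi(l)[l,m]^4n(l)^\sharp$.

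However, if $v=l^2m$ and $[l,m]\neq0$, then $n(l)$ kills $v$ and induces nonzero nilpotent maps of $V/v$ and of $v^\perp/v$. The fiber $\pi^{-1}([v])$ is a flag variety of one of these two spaces, and it has positive dimension. Thus $n(l)^\sharp$ is not identically zero on this fiber. This contradicts $\varphi\neq0$.
\end{proof}

\section{Uniform lattices in $\SO_0(n,1)$}\label{sec:lattice}

Let $\Gamma<\SO_0(n,1)$ be a torsion-free cocompact lattice, and let $\rho$ be its inclusion in $\PSL(n+1,\C)$. It is Anosov for the stabilizer of a line and a hyperplane containing it. In \cite[Section 8]{DS21}, deformations of $\rho$ are matched with deformations of a complex manifold when $n\geq4$. Theorem \ref{thm:series} removes this restriction, and so covers hyperbolic $3$-manifolds.

Let $\F$ be the variety of complete flags in $\C^{n+1}$, and let $I=\{w:w^{-1}(1)<w^{-1}(n+1)\}$. The thickening of a pair $\ell\subset H$ consists of the flags with $\ell\subset F^k\subset H$ for some $k$.

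\begin{cor}\label{cor:lattice}
For every $n\geq2$ this pair $(\rho,I)$ is infinitesimally uniformizing. In particular $H^1(\W,\Theta)\simeq H^1(\Gamma,\mathfrak{sl}(n+1,\C)_\rho)$.
\end{cor}

\begin{proof}
Each condition $\ell\subset F^k\subset H$ has codimension $n$, so $c=n$. The set $\Xi$ is a smooth $(n-1)$-sphere. By \eqref{eq:hdim}, $\hdim\Lambda\leq2N-n-1$, so the pair is $2$-small.

If $r=d(o,\gamma o)$ is the hyperbolic displacement, then $a(\rho(\gamma))=(r,0,\dots,0,-r)$. Thus $\amin(a(\rho(\gamma)))=r$, and for $w\in I$,
\[
\langle w\kappa,a(\rho(\gamma))\rangle=2\bigl(w^{-1}(n+1)-w^{-1}(1)\bigr)r\geq2r.
\]
Each series \eqref{eq:series} is therefore at most $\sum_\gamma e^{-n\,d(o,\gamma o)}$. This converges, since $\Gamma$ has critical exponent $n-1$.
\end{proof}

\end{document}
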